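\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper,margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}

\title{\bf Capacity asymptotics for infinite-server timing channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
This paper determines how fast the Shannon capacity of an infinite-server queue grows with its load. A sender chooses the times at which identical tokens enter the queue, at an average rate of at most $\lambda$, and a receiver sees only the times at which tokens leave. This is the basic timing channel of molecular communication. For exponential delays we prove that the capacity is of order $\lambda^{1/3}$. More generally, it is of order $\lambda^{1/(2k+1)}$ if the delay density is smooth and behaves like $t^{k-1}$ at the origin. If the delay is the time a Brownian particle with diffusion coefficient $D$ needs to cover a distance $d$, the capacity is asymptotic to $D(\log\lambda)^3/(12\pi d^2)$, whatever the drift. These growth rates are attained by a mixed Poisson process whose rate is redrawn at a suitably tuned frequency. The matching upper bounds hold for all codes, and combine an inequality for permanents with metric entropy estimates.
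\end{abstract}

\section{Introduction}

Cells, and engineered devices modeled on them, communicate by releasing molecules that drift and diffuse to a receiver \cite{Eck,GMN}. The molecules are identical and their travel times are independent, so they overtake each other. In queueing terms, the sender chooses the arrival process of an infinite-server queue. The receiver observes the departure process, without knowing which departure belongs to which arrival.

For a single exponential server the capacity was found by Anantharam and Verd\'u \cite{AV}, who also showed that the exponential law is the worst service law with a given mean. With infinitely many servers the likelihood of the output is a permanent \cite{Eck}, and the capacity is an open problem \cite{EC,GMN}. Much of the literature therefore simplifies the channel. One can send a single molecule at a time \cite{SEA}. One can release many molecules at once and remove them before the next symbol, for which poly-logarithmic lower bounds are given in \cite{FMEG}. One can also discretize time \cite{AAG,EC}; with a fixed number of slots, the capacity is logarithmic in the number of molecules \cite{EC}. The work closest to ours is that of Rose and Mian \cite{RM}, who keep time continuous and obtain capacity bounds, most explicitly for exponential delays. At high load their upper bound is linear in the token rate and far from their lower bound. As far as we know, the order of growth of the capacity has not been determined for either exponential or Brownian delays.

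The objective of this paper is to determine this growth. The model is as follows. Tokens are released into an empty system at times $x_1,\dots,x_n\in[0,T)$, and token $i$ is received at time $x_i+S_i$. The delays $S_i$ are i.i.d., with density $g$ (taken to be zero on $(-\infty,0]$) and characteristic function $\varphi$. The output is the point process $Y=\sum_i\delta_{x_i+S_i}$. A code assigns to each message at most $\lambda T$ release times. The capacity $C(\lambda)$, in nats per unit of time, is the supremum of all $R$ for which there are codes with $\lceil\e^{RT}\rceil$ messages whose average error probability vanishes as $T\to\infty$. Our lower bounds use only the restriction of $Y$ to $[0,T]$, whereas our upper bounds allow the receiver to see all of $Y$. The results thus hold under either convention.

Our codes are built from the arrival process of Heemskerk, van Leeuwaarden and Mandjes \cite{HLM}: a Poisson process with the random intensity
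\begin{equation}\label{cox}
\lambda\sum_j\Lambda_j1_{[j\Delta,(j+1)\Delta)}(t),
\end{equation}
where the $\Lambda_j$ are i.i.d. The number of arrivals in one slot then has variance-to-mean ratio $1+\lambda\Delta\,\Var\Lambda_0/\E\Lambda_0$. The key idea of \cite{HLM} is to condition on the rates, which makes the infinite-server queue Poisson again, and to let $\Delta$ shrink like $\lambda^{-\alpha}$. The exponent $\alpha$ then decides whether the randomness of the rates or the Poisson noise prevails.

We let the rates carry the message, so that overdispersion becomes a signal-to-noise ratio. The queue multiplies a fluctuation of frequency $\omega$ by $\varphi(\omega)$ and leaves the level of the Poisson noise unchanged. One therefore expects that individual slots can be read as long as
\begin{equation}\label{snr}
\lambda\Delta\,|\varphi(1/\Delta)|^2\gtrsim1 .
\end{equation}
We show that this criterion gives the true capacity scaling for two classes of delays.

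\begin{itemize}
\item The density $g$ is of \emph{power type} of order $k\geqslant1$ if it is infinitely differentiable on $(0,\infty)$, $g(t)\sim at^{k-1}$ as $t\downarrow0$ for some $a>0$, and for all $j\geqslant0$
\[
g^{(j)}(t)=O(t^{k-1-j})\ \text{ as }t\downarrow0,\qquad\int_1^\infty|g^{(j)}(t)|\,\dd t<\infty .
\]
Examples are the exponential and Lomax densities ($k=1$), gamma and Weibull densities with shape $k\geqslant1$, and all phase-type densities.

\item The density $g$ is of \emph{diffusion type} with parameters $\beta\in(0,1)$ and $\gamma>0$ if $\log|\varphi(\omega)|\sim-\gamma\omega^\beta$ as $\omega\to\infty$, and $g$ is positive on $(0,\infty)$ and extends holomorphically to $\operatorname{Re}z>0$, with $g(z)=O(|z|^{-1-\eta})$ as $z\to\infty$ in this half-plane for some $\eta>0$. Brownian first-passage times are examples with $\beta=\frac12$.
\end{itemize}
This division resembles that between ordinary smooth and supersmooth errors in deconvolution \cite{Fan}.\\

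\noindent\textbf{Contributions.} Our main results, Thms.\ \ref{power} and \ref{diff}, state that as $\lambda\to\infty$
\[
C(\lambda)=\Theta\big(\lambda^{1/(2k+1)}\big)\qquad\text{and}\qquad
C(\lambda)\sim\frac{\beta}{2\pi(1+\beta)}\,\frac{(\log\lambda)^{1+1/\beta}}{(2\gamma)^{1/\beta}}
\]
for power type and diffusion type, respectively. The first result is sharp up to a constant factor, and the second includes the constant. We do not determine $C(\lambda)$ at a fixed $\lambda$.

In Section \ref{sec:low} we turn (\ref{snr}) into a lower bound that is valid for every delay density. The upper bounds face two obstacles. First, a sender who schedules individual tokens creates less noise than a Poisson source. In Section \ref{sec:red} we show that this is worth only $O(\log\lambda)$ nats per unit of time; the permanent estimate used there is modeled on those of Han and Niles-Weed \cite{HN}. Second, the sender is not subject to a peak constraint, and may place large bursts on a quiet background. This is handled in Section \ref{sec:cap}, by approximating the output intensity with an accuracy adapted to its local size. The passage from approximation to mutual information follows Yang and Barron \cite{YB}.

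\section{Signaling with an overdispersed arrival process}\label{sec:low}

In Section \ref{ss:pre} we derive an achievable rate for fixed $\lambda$ and $\Delta$. In Section \ref{ss:lim} we choose $\Delta$ as a function of $\lambda$.

\subsection{Pre-limit results}\label{ss:pre}

\noindent\textbf{Output of the queue.} Suppose that tokens are released in $N$ slots with the intensity (\ref{cox}), the $\Lambda_j$ being uniform on $[0,1]$. Independent displacement of the points of a Poisson process yields a Poisson process. Given the rates, $Y$ is therefore Poisson with intensity
\begin{equation}\label{out}
m(t)=\lambda\sum_{j=0}^{N-1}\Lambda_j\,r(t-j\Delta)\leqslant\lambda,\qquad r(t):=\int_0^\Delta g(t-s)\,\dd s .
\end{equation}
This is the counterpart, for departures, of the mixed Poisson representation of the queue length in \cite{HLM}.\\

\noindent\textbf{An achievable rate.} We combine (\ref{out}) with the classical random coding argument based on the Bhattacharyya bound \cite{Gal}.

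\begin{thm}\label{lower}
For every density $g$ and all $\lambda,\Delta>0$,
\begin{equation}\label{lb}
C(\lambda)\geqslant\frac1{2\pi}\int_0^{\pi/\Delta}\log\Big(1+\frac{\lambda\Delta\,|\varphi(\omega)|^2}{20}\Big)\dd\omega-\frac2\Delta .
\end{equation}
\end{thm}

\begin{proof}
Let $N=\lfloor T/\Delta\rfloor$. For each of $M$ messages, independently, draw the rates and then the release times as above. The number of tokens in a codeword has mean at most $\lambda T/2$ and variance $O(T)$. Replacing every codeword with more than $\lambda T$ tokens by the empty one thus adds $o(1)$ to the mean error probability, and we may ignore the constraint. The decoder performs maximum likelihood decoding among the $M$ Poisson laws on $[0,N\Delta]$ with intensities (\ref{out}).

Consider two messages with intensities $m$ and $m'$, and let $\xi\in[-1,1]^N$ be the difference of their rate vectors. Given the rates, the probability that the second message is at least as likely as the first, when the first is sent, is at most the Bhattacharyya coefficient
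\[
\exp\Big(-\frac12\int_0^{N\Delta}\big(\sqrt m-\sqrt{m'}\big)^2\Big)
\leqslant\exp\Big(-\frac1{8\lambda}\int_0^{N\Delta}(m-m')^2\Big)=\e^{-\xi^{\rm T}K\xi},
\]
where $K_{ij}:=\frac\lambda8\int_0^{N\Delta}r(t-i\Delta)r(t-j\Delta)\,\dd t$. The density of $\xi$ is at most $1$ and $|\xi|^2\leqslant N$, so
\begin{equation}\label{pair}
\E\,\e^{-\xi^{\rm T}K\xi}\leqslant\e^N\int_{\mathbb R^N}\e^{-y^{\rm T}(I+K)y}\,\dd y\leqslant\e^{2N}\det(I+K)^{-1/2}.
\end{equation}

Let $\bar K$ be defined as $K$, but with the integral taken over $[0,\infty)$. Then $\bar K-K$ is positive semidefinite, with trace $\frac\lambda8\sum_{j=1}^N\int_{j\Delta}^\infty r^2=o(N)$. Hence $\log\det(I+\bar K)-\log\det(I+K)=o(N)$. By Plancherel's identity, $\bar K$ is a Toeplitz matrix with symbol
\[
f(u)=\frac{\lambda}{8\Delta}\sum_{l\in\mathbb Z}\Big|\hat r\Big(\frac{u+2\pi l}\Delta\Big)\Big|^2,\qquad
|\hat r(\omega)|=|\varphi(\omega)|\,\frac{|\sin(\omega\Delta/2)|}{|\omega|/2},
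\]
where a hat denotes the Fourier transform. The symbol is even and bounded by $\lambda\Delta/8$. Its term $l=0$ shows that $f(\omega\Delta)\geqslant\lambda\Delta|\varphi(\omega)|^2/(2\pi^2)$ for $|\omega|\leqslant\pi/\Delta$. Szeg\H{o}'s limit theorem \cite{GS} states that
\[
\frac1N\log\det(I+\bar K)\to\frac1{2\pi}\int_{-\pi}^\pi\log(1+f(u))\,\dd u .
\]
Since $2\pi^2<20$, the bound (\ref{pair}) is at most $\e^{-R_0T+o(T)}$, with $R_0$ the right-hand side of (\ref{lb}). By the union bound, the mean error probability vanishes if $M=\lceil\e^{RT}\rceil$ with $0<R<R_0$. Some realization of the rates and release times does at least as well as the mean.
\end{proof}

\subsection{Limit results}\label{ss:lim}

For power type we need the following Abelian estimate, which is classical; a proof is included for completeness.

\begin{lemma}\label{abel}
If $g$ is of power type, then $\omega^k|\varphi(\omega)|\to a\Gamma(k)$ as $\omega\to\infty$.
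\end{lemma}

\begin{proof}
With $g_\omega(u):=\omega^{k-1}g(u/\omega)$ we have $\omega^k\varphi(\omega)=\int_0^\infty g_\omega(u)\e^{\ii u}\dd u$. Fix an integer $q>k$, and a smooth function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $j\leqslant q$ we have $g_\omega^{(j)}(u)=O(u^{k-1-j})$ uniformly for $u\leqslant\omega$, and $\int_\omega^\infty|g_\omega^{(q)}|=O(\omega^{k-q})$. Integrating by parts $q$ times gives, uniformly for $1\leqslant R\leqslant\omega/2$,
\[
\int_0^\infty\big(1-\chi(u/R)\big)g_\omega(u)\e^{\ii u}\dd u=O(R^{k-q}).
\]
By dominated convergence, the remaining part of the integral tends to $aI_R$ as $\omega\to\infty$, where $I_R:=\int_0^\infty\chi(u/R)u^{k-1}\e^{\ii u}\dd u$. Thus $\limsup_\omega|\omega^k\varphi(\omega)-aI_R|=O(R^{k-q})$. Applied to the gamma density, for which $\varphi(\omega)=(1-\ii\omega)^{-k}$ and $a=1/\Gamma(k)$, this shows that $I_R\to\Gamma(k)\ii^k$ as $R\to\infty$. The claim follows.
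\end{proof}

Under the scaling $\Delta=\lambda^{-\alpha}$, with $\alpha>0$, the bound (\ref{lb}) now displays a trichotomy. It is of order $\lambda^\alpha\log\lambda$ for $\alpha<1/(2k+1)$ and it is void for $\alpha>1/(2k+1)$, so the best rate is found at the boundary. For the queue length studied in \cite{HLM} the boundary lies at $\alpha=1$; reading individual slots from the departures requires slower resampling. Write
\[
\theta:=\frac1{2k+1},\qquad p:=1+\frac1\beta,\qquad\kappa(\gamma):=\frac{\beta}{2\pi(1+\beta)}(2\gamma)^{-1/\beta}.
\]

\begin{corollary}\label{corlow}
For power type, $\liminf_{\lambda\to\infty}C(\lambda)/\lambda^\theta>0$. For diffusion type,
\[
\liminf_{\lambda\to\infty}C(\lambda)/(\log\lambda)^p\geqslant\kappa(\gamma).
\]
\end{corollary}

\begin{proof}
\emph{1. Power type.} By Lemma \ref{abel}, $|\varphi(\omega)|\geqslant c\,\omega^{-k}$ for $\omega\geqslant\omega_0$, for some $c,\omega_0>0$. Take $\Delta=A\lambda^{-\theta}$. On $[\omega_0,\pi/\Delta]$ we then have $\lambda\Delta|\varphi|^2\geqslant c^2\pi^{-2k}A^{2k+1}$. Fix $A$ so large that the integrand in (\ref{lb}) is at least $6$ on this interval. This gives $C(\lambda)\geqslant1/\Delta-3\omega_0/\pi$.

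\emph{2. Diffusion type.} Let $\gamma'>\gamma$, so that $|\varphi(\omega)|\geqslant\exp(-\gamma'\omega^\beta)$ for $\omega\geqslant\omega_0$. Take $\pi/\Delta=(\log\lambda/(2\gamma'))^{1/\beta}$. Then
\[
C(\lambda)\geqslant\frac1{2\pi}\int_{\omega_0}^{\pi/\Delta}\Big(\log\lambda-2\gamma'\omega^\beta+\log\frac\Delta{20}\Big)\dd\omega-\frac2\Delta
=\big(\kappa(\gamma')+o(1)\big)(\log\lambda)^p .
\]
Now let $\gamma'\downarrow\gamma$.
\end{proof}

\section{Comparison with a Poisson channel}\label{sec:red}

In this section we reduce the upper bound to a deterministic approximation problem. We consider an input $x=(x_1,\dots,x_n)$ of tokens that are all released in $[0,1)$. Let $P_x$ be the law of the output on $(0,\infty)$, and put
\[
g_i(t):=g(t-x_i),\qquad m(t)=m_x(t):=\sum_{i=1}^ng_i(t),\qquad b:=\int_0^\infty\sup_{s\in[0,1]}g(t-s)\,\dd t .
\]
For both classes of delays $g$ is bounded and $b<\infty$. For power type this follows from
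\begin{equation}\label{sob}
\sup_{[t-1,t]}|f|\leqslant\int_{t-1}^t(|f|+|f'|),
\end{equation}
and for diffusion type from the integrability of $\varphi$ and the decay of $g$.

We write $\Pi_\nu$ for the law of the Poisson process with integrable intensity $\nu$, and $\KL$ for relative entropy. For an interval $I$, define the \emph{loss}
\[
\ell_I(m,\nu):=\int_I\Big(m\log\frac m\nu-m+\nu\Big)\dd t ,
\]
and let $\ell:=\ell_{(0,\infty)}$. The integrand is at most $(m-\nu)^2/\nu$, and it is at most $\nu-m$ where $\nu\geqslant m$. We use the first bound in the following form. Suppose that $m+1\geqslant\rho$ on $I$ for a constant $\rho>0$, and let $\tilde m$ be a real function. Then $\nu:=\max\{\tilde m,\rho\}$ satisfies $|\nu-m|\leqslant|\tilde m-m|+1$, so that
\begin{equation}\label{floor}
\ell_I(m,\nu)\leqslant\frac1\rho\int_I\big(|\tilde m-m|+1\big)^2\dd t .
\end{equation}

\subsection{The gain from scheduling individual tokens}

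\begin{lemma}\label{pois}
For every input $x\in[0,1)^n$ and every integrable $\nu\geqslant0$,
\[
\KL(P_x\|\Pi_\nu)\leqslant\ell(m,\nu)+1+b\log(n+1).
\]
\end{lemma}

\begin{proof}
We may assume that $n\geqslant1$ and $\ell(m,\nu)<\infty$. We have
\[
\log\frac{\dd\Pi_m}{\dd\Pi_\nu}(Y)=\int\log\frac m\nu\,\dd Y-\int(m-\nu)\,\dd t,
\]
and $Y$ has mean intensity $m$ under $P_x$. Therefore $\KL(P_x\|\Pi_\nu)=\KL(P_x\|\Pi_m)+\ell(m,\nu)$, and it remains to bound $\KL(P_x\|\Pi_m)$.

Consider configurations $\{y_1,\dots,y_n\}$ with the reference measure $\dd y/n!$. Here $P_x$ has density $\per[g_i(y_j)]$, with $\per$ the permanent, and $\Pi_m$ has density $\e^{-n}\prod_jm(y_j)$. Expanding the square of the permanent gives
\[
\E_{P_x}\frac{\dd P_x}{\dd\Pi_m}=\frac{\e^n}{n!}\int\frac{(\per[g_i(y_j)])^2}{\prod_jm(y_j)}\,\dd y=\e^n\per A,\qquad A_{ij}:=\int_{\{m>0\}}\frac{g_ig_j}m\,\dd t .
\]
The matrix $A$ is a Gram matrix with nonnegative entries and unit row sums. Its eigenvalues $a_1,\dots,a_n$ therefore lie in $[0,1]$. Moreover, $\sum_ia_i=\tr A\leqslant\int\max_ig_i\leqslant b$.

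Let $Z$ be a circularly symmetric complex Gaussian vector with covariance matrix $A$. Wick's formula states that $\per A=\E\prod_i|Z_i|^2$. Using $u\leqslant\tau^{-1}\e^{\tau u-1}$ with $\tau=n/(n+1)$, we obtain
\[
\e^n\per A\leqslant\tau^{-n}\,\E\,\e^{\tau\sum_i|Z_i|^2}=\tau^{-n}\prod_{i=1}^n(1-\tau a_i)^{-1}\leqslant\tau^{-n}(1-\tau)^{-\tr A}\leqslant\e\,(n+1)^b .
\]
The second inequality is the convexity of $a\mapsto-\log(1-\tau a)$ on $[0,1]$. Jensen's inequality now yields $\KL(P_x\|\Pi_m)\leqslant1+b\log(n+1)$.
\end{proof}

\subsection{From approximation to capacity}

For an interval $I$, define
\[
H_n(I):=\inf_{\mathcal N}\Big(\log|\mathcal N|+\sup_{x\in[0,1)^n}\min_{\nu\in\mathcal N}\ell_I(m_x,\nu)\Big),
\]
where $\mathcal N$ ranges over the finite families of nonnegative integrable functions on $I$. By concatenating functions on adjacent intervals we see that $H_n$ is subadditive in $I$. The single function $\nu=n\sup_{s\in[0,1]}g(\cdot-s)$ shows that $H_n:=H_n((0,\infty))\leqslant nb$.

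\begin{thm}\label{conv}
Let $\Psi$ be concave and nondecreasing on $[0,\infty)$, with
\[
\Psi(n)\geqslant H_n+(b+2)\log(n+2)+2\qquad\text{for all integers }n\geqslant0 .
\]
Then $C(\lambda)\leqslant\Psi(\lambda)$. This remains true if codewords may be random, with at most $\lambda T$ tokens on average.
\end{thm}

\begin{proof}
Choose families $\mathcal N_n$ that attain $H_n$ up to $1$, and define the probability measure
\[
Q:=\sum_{n\geqslant0}\frac1{(n+1)(n+2)}\,\frac1{|\mathcal N_n|}\sum_{\nu\in\mathcal N_n}\Pi_\nu .
\]
Bounding $Q$ from below by one of its terms and applying Lemma \ref{pois}, we find $\KL(P_x\|Q)\leqslant\Psi(n)$ for all $x\in[0,1)^n$.

Now take a code of duration $T$, with a uniformly distributed message $W$ and codeword $X$. For $0\leqslant j<\lceil T\rceil$, let $n_j$ be the number of tokens released in $[j,j+1)$, and let $Y_j$ be the output of these tokens, shifted back by $j$. The $Y_j$ determine $Y$, and they are independent given $X$. The mutual information between $X$ and $(Y_j)_j$ is at most the mean relative entropy of the conditional law of $(Y_j)_j$ with respect to any fixed law. Taking for the latter a product of copies of $Q$, and using Jensen's inequality, we get
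\[
I(W;Y)\leqslant I\big(X;(Y_j)_j\big)\leqslant\E\sum_j\Psi(n_j)\leqslant\lceil T\rceil\,\Psi(\lambda).
\]
Fano's inequality completes the proof.
\end{proof}

\section{Capacity asymptotics}\label{sec:cap}

We now estimate $H_n$ for the two classes of delays. In both cases the late part of $m$ is very smooth and contributes little. On the early part we approximate $m$ with an error of the size of the local Poisson noise. Throughout this section $n\geqslant2$, and constants never depend on $n$ or on the input $x$.

\subsection{Delays of power type}

Write $\nabla_hf(t):=f(t+h)-f(t)$. We rely on the entropy estimate for the embedding of the Besov space $B^k_{1,\infty}(0,1)$ into $L^2(0,1)$, which goes back to Birman and Solomyak \cite{BS}.

\begin{lemma}[see {\cite[Section 3.3]{ET}}]\label{besov}
Let $k>\frac12$ and let $q>k$ be an integer. Let $\mathcal B$ be the set of all $f$ with $\int_0^1|f|\leqslant1$ and $\int_0^{1-qh}|\nabla_h^qf|\leqslant h^k$ for $0<h<1/q$. There is a constant $c$ such that, for $0<\varepsilon\leqslant1$, the set $\mathcal B$ can be covered by at most $\exp(c\,\varepsilon^{-1/k})$ balls of radius $\varepsilon$ in $L^2(0,1)$.
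\end{lemma}

\begin{thm}[power type]\label{power}
If $g$ is of power type of order $k$, then $C(\lambda)=\Theta(\lambda^{1/(2k+1)})$ as $\lambda\to\infty$. In particular, the capacity is of order $\lambda^{1/3}$ for exponential delays.
\end{thm}

\begin{proof}
The lower bound is Corollary \ref{corlow}. For the upper bound it suffices to prove $H_n=O(n^\theta)$, since Thm.\ \ref{conv} then applies with a multiple of $(1+n)^\theta$.

A change of the time unit multiplies $\lambda$ and $C$ by a constant and preserves the class of $g$. We may thus assume that $g(t)/t^{k-1}$ is bounded and bounded away from zero on $(0,4]$. Fix an integer $q>2k+1$. For $h\leqslant1$, splitting the integral at $t=h$ gives
\begin{equation}\label{gdiff}
\int_{\mathbb R}|\nabla_h^qg|\leqslant2^q\int_0^{(q+1)h}g+h^q\int_h^\infty|g^{(q)}|=O(h^k).
\end{equation}

\noindent\emph{1. The interval $[2,\infty)$.} Let $\bar g(t):=\sum_{j=0}^q\sup_{s\in[0,1]}|g^{(j)}(t-s)|$, which is integrable on $[2,\infty)$ by (\ref{sob}). Divide $[0,1)$ into $B=\lceil n^{1/q}\rceil$ equal cells, with left endpoints $s_l$. Let $\mu_{lj}\in[0,n]$ be the sum of $(x_i-s_l)^j$ over the tokens in cell $l$. By Taylor's theorem,
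\[
\Big|m(t)-\sum_{l=1}^B\sum_{j=0}^{q-1}\frac{(-1)^j}{j!}g^{(j)}(t-s_l)\,\mu_{lj}\Big|\leqslant nB^{-q}\bar g(t)\leqslant\bar g(t).
\]
Let $\tilde m$ be the double sum with every $\mu_{lj}$ rounded down to a multiple of $1/B$. The rounding changes the sum by at most $\bar g$, so $\nu:=\tilde m+2\bar g$ satisfies $0\leqslant\nu-m\leqslant4\bar g$. The loss is therefore $O(1)$. At most $(nB+1)^{qB}$ functions $\nu$ arise, and hence
\[
H_n([2,\infty))=O(n^{1/q}\log n)=o(n^\theta).
\]

\noindent\emph{2. A partition of $[0,2)$.} For $t\in[0,4]$ put
\[
F(t):=1+\sum_{i:\,x_i<t}(t-x_i)^{k-1}.
\]
This function is nondecreasing, $1\leqslant F=O(n)$, and $c_1F\leqslant m+1\leqslant c_2F$ for some constants $c_1,c_2>0$. Call a dyadic interval $[u,u+s)\subseteq[0,2)$ \emph{calm} if $F(u+2s)\leqslant2F(u)$. Starting from $[0,2)$, bisect every interval that is not calm and is longer than $1/n$. We call the intervals of the resulting partition \emph{leaves}. The \emph{level} of a leaf $[u,u+s)$ is the integer $v\geqslant0$ with $2^v\leqslant F(u)<2^{v+1}$.

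We claim that at most seven leaves have a given length $s$ and level $v$. Indeed, the set $E_v=\{t:2^v\leqslant F(t)<2^{v+1}\}$ is an interval. Let $[u,u+s)$ be such a leaf, with $s<2$, and let $[u',u'+2s)$ be its parent. The parent is not calm, so $u'$ and $u'+4s$ are not both in $E_v$. On the other hand, $u\in E_v$ and $u-s\leqslant u'\leqslant u$. Thus $u$ lies within distance $s$ of the left endpoint of $E_v$, or within distance $4s$ of its right endpoint. As $u$ is a multiple of $s$, the claim follows.

There are $O(\log n)$ possible lengths and $O(\log n)$ possible levels, so there are $O(\log^2n)$ leaves. Label each leaf with its level and with whether it is calm. A labeled leaf can be chosen in $O(n\log n)$ ways. The number of labeled partitions that can occur is therefore $\exp(O(\log^3n))$.

\medskip
\noindent\emph{3. Approximation on a leaf.} A leaf that is not calm has length at most $1/n$. On it we use the constant $\nu=n\sup g\geqslant m$, at a loss of $O(1)$.

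Let $I=[u,u+s)$ be a calm leaf of level $v$. On $I$ we have $c_12^v\leqslant m+1\leqslant c_22^{v+2}$. Only tokens released before $u+s$ contribute to $m$ on $I$. Each of them adds at least $s^{k-1}$ to $F(u+2s)$, so there are at most $2^{v+2}s^{1-k}$ of them. For $f(y):=m(u+sy)$ and $0<h<1/q$, the estimate (\ref{gdiff}) gives
\[
\int_0^{1-qh}|\nabla_h^qf|\leqslant2^{v+2}s^{1-k}\cdot\frac1s\int_{\mathbb R}|\nabla_{sh}^qg|=O(2^vh^k).
\]
Hence $f$ belongs to a fixed multiple of $2^v\mathcal B$. Apply Lemma \ref{besov} with $\varepsilon=\min\{1,(2^vs)^{-k\theta}\}$. This yields a family that depends only on $I$ and $v$, has logarithmic size $O(1+(2^vs)^\theta)$, and contains a function $\tilde m$ with $\int_I(\tilde m-m)^2=O(4^vs\varepsilon^2)$. By (\ref{floor}), the loss of $\nu:=\max\{\tilde m,c_12^v\}$ is
\[
O(2^vs\varepsilon^2+1)=O\big(1+(2^vs)^\theta\big),
\]
where we used $1-2k\theta=\theta$.

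Finally we sum over the leaves. Each pair $(s,v)$ occurs at most seven times, where $s\leqslant2$ is a power of two and $2^v=O(n)$. The sums over $s$ and $v$ of $(2^vs)^\theta$ are geometric. For each labeled partition, the total logarithmic size and the total loss are thus $O(\log^2n+n^\theta)$. Taking the union over the labeled partitions gives $H_n((0,2))=O(\log^3n+n^\theta)$. Together with part 1, this proves $H_n=O(n^\theta)$.
\end{proof}

\subsection{Delays of diffusion type}

Here we need an entropy estimate with the correct constant. It is obtained by rounding Fourier coefficients, in the manner of Kolmogorov and Tikhomirov \cite{KT}.

\begin{lemma}\label{four}
Let $g$ be of diffusion type, and fix $\gamma'\in(0,\gamma)$ and $\delta\in(0,1)$. Let $I$ be an interval of length $\delta$, and let $R\geqslant1$. The restrictions to $I$ of the functions $g*\sigma$, with $\sigma$ a subprobability measure on $\mathbb R$, can be covered in the supremum norm by a family of balls of radius $1/R$ whose logarithmic size is at most
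\[
(1+\delta)\,\delta\,\kappa(\gamma')\,(2\log R)^p+O\big((\log(R+2))^{1/\beta}\log\log(R+16)\big).
\]
The implied constant does not depend on $R$ or on the position of $I$.
\end{lemma}

\begin{proof}
By translation we may fix $I$. Let $L=(1+\delta)\delta$. We use a real function $\chi$ that equals $1$ on $I$, is supported inside an interval of length $L$, and satisfies
\[
\int|\hat\chi(\xi)|\,\e^{\gamma'|\xi|^\beta}\dd\xi<\infty .
\]
To construct it, fix $\zeta\in(1,1/\beta)$ and a small $\varepsilon>0$. Convolve the indicator of a slight enlargement of $I$ with the uniform densities on $[-\varepsilon j^{-\zeta},\varepsilon j^{-\zeta}]$, $j\geqslant1$. Each $j\leqslant(\varepsilon|\xi|/\e)^{1/\zeta}$ contributes a factor of at most $1/\e$ to $|\hat\chi(\xi)|$, which gives the required decay.

We have $|\varphi(\omega)|=O(\e^{-\gamma'|\omega|^\beta})$ and $|\omega|^\beta\leqslant|\omega-\xi|^\beta+|\xi|^\beta$. The Fourier transform of $\chi\cdot(g*\sigma)$ is therefore $O(\e^{-\gamma'|\omega|^\beta})$, uniformly in $\sigma$. Expand this function in a Fourier series on the interval of length $L$. Its coefficients satisfy $c_{-j}=\bar c_j$ and $|c_j|=O(\exp(-\gamma'(2\pi|j|/L)^\beta))$.

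For a suitable integer $N\geqslant1$ with $N=O((\log(R+2))^{1/\beta})$, the terms with $|j|>N$ contribute at most $1/(2R)$. Round the real and imaginary parts of $c_0,\dots,c_N$ to the nearest multiple of $1/(2R(2N+1))$. This adds at most $1/(2R)$ to the error. The logarithm of the number of possible outcomes is at most
\[
2\sum_{j=0}^N\Big(\big(\log R-\gamma'(2\pi j/L)^\beta\big)^++O(\log(N+1))\Big).
\]
Comparing the sum with an integral, we bound this by
\[
\frac L\pi\int_0^\infty(\log R-\gamma'\omega^\beta)^+\dd\omega+2\log R+O(N\log(N+1)).
\]
The first term equals $L\kappa(\gamma')(2\log R)^p$, and the others are of the stated order.
\end{proof}

The accuracy that is needed corresponds to $R=\sqrt n$ when $m$ is of order $n$. It is higher when a burst follows a quiet period. The next proof shows that this can happen only during a small fraction of the time.

\begin{thm}[diffusion type]\label{diff}
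If $g$ is of diffusion type, then $C(\lambda)\sim\kappa(\gamma)(\log\lambda)^{1+1/\beta}$ as $\lambda\to\infty$.
\end{thm}

\begin{proof}
The lower bound is Corollary \ref{corlow}. For the upper bound we show that
\begin{equation}\label{goal}
\limsup_{n\to\infty}H_n/(\log n)^p\leqslant\kappa(\gamma).
\end{equation}
This suffices: for any $\kappa'>\kappa(\gamma)$, Thm.\ \ref{conv} then applies to the concave function $\kappa'(\log(n+\e^p))^p$ plus a constant. Fix $\gamma'\in(0,\gamma)$ and $\delta=1/B$, with $B\geqslant2$ an integer. Constants may depend on both.

\medskip
\noindent\emph{1. The interval $[1+2\delta,\infty)$.} On this interval the function $\bar g(t):=\max_{|z|\leqslant1+\delta}|g(t-z)|$ is well defined and integrable. By Cauchy's estimates, $g(t-s)=\sum_ja_j(t)s^j$ for $s\in[0,1]$, with $|a_j(t)|\leqslant\bar g(t)(1+\delta)^{-j}$. Thus $m=\sum_ja_j\mu_j$, where $\mu_j:=\sum_ix_i^j\in[0,n]$.

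Let $\tilde m$ be obtained by dropping the terms with $(1+\delta)^j>n$ and rounding the remaining $\mu_j$ down to integers. Then $|\tilde m-m|\leqslant c\,\bar g$ for a constant $c$, so $\nu:=\tilde m+c\,\bar g$ has loss $O(1)$. Only $O(\log n)$ integers in $[0,n]$ are involved. Since $p>2$, we conclude that
\[
H_n([1+2\delta,\infty))=O(\log^2n)=o((\log n)^p).
\]

\noindent\emph{2. The interval $(0,1+2\delta)$.} Let $I_j=[j\delta,(j+1)\delta)$ for $0\leqslant j\leqslant B+1$, and let
\[
F_j:=1+\#\{i:x_i<j\delta\},\qquad-1\leqslant j\leqslant B+2 .
\]
The vector $(F_j)$ takes at most $(n+1)^{B+4}$ values. On $I_j$ we have $m=F_{j+1}\,(g*\sigma_j)$ for a subprobability measure $\sigma_j$. At any time in $I_j$, a token released before $(j-1)\delta$ has an age in $[\delta,2]$. Hence $m+1\geqslant c_0F_{j-1}$ on $I_j$, where $c_0:=\min\{1,\min_{[\delta,2]}g\}>0$.

Apply Lemma \ref{four} on $I_j$ with $R_j:=F_{j+1}/\sqrt{F_{j-1}}\in[1,n+1]$. It provides a family, depending only on $j$, $F_{j-1}$ and $F_{j+1}$, that contains a function $\tilde m$ with $|\tilde m-m|\leqslant\sqrt{F_{j-1}}$ on $I_j$. By (\ref{floor}), the loss of $\nu:=\max\{\tilde m,c_0F_{j-1}\}$ on $I_j$ is at most $4\delta/c_0$. The total loss is therefore $O(1)$.

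It remains to count. Put
\[
u_j:=\frac{\log F_{j+1}-\log F_{j-1}}{\log(n+1)}\in[0,1].
\]
Then $2\log R_j\leqslant(1+u_j)\log(n+1)$, and by telescoping $\sum_ju_j\leqslant2$. Since $(1+u)^p\leqslant1+2^pu$ on $[0,1]$, we obtain
\[
\delta\sum_{j=0}^{B+1}(2\log R_j)^p\leqslant\big(1+(2+2^{p+1})\delta\big)(\log(n+1))^p .
\]
We add the logarithmic sizes from Lemma \ref{four} over $j$, and take the union over the values of $(F_j)$. Together with part 1, this gives
\[
\limsup_{n\to\infty}\frac{H_n}{(\log n)^p}\leqslant(1+\delta)\big(1+(2+2^{p+1})\delta\big)\kappa(\gamma').
\]
Letting $\delta\downarrow0$ and $\gamma'\uparrow\gamma$ proves (\ref{goal}).
\end{proof}

We conclude with the case that motivates the model.

\begin{corollary}[Brownian delays]\label{brown}
Let the delay be the first time at which $vt+\sqrt{2D}\,B_t$ reaches $d$, where $(B_t)$ is a standard Brownian motion, $D,d>0$ and $v\geqslant0$. Then
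\[
C(\lambda)\sim\frac{D}{12\pi d^2}\,(\log\lambda)^3\qquad\text{as }\lambda\to\infty .
\]
\end{corollary}

\begin{proof}
The delay has the inverse Gaussian law (the L\'evy law if $v=0$), with
\[
g(t)=\frac{d}{\sqrt{4\pi Dt^3}}\exp\Big(\frac{vd}{2D}-\frac{d^2}{4Dt}-\frac{v^2t}{4D}\Big),\qquad
\varphi(\omega)=\exp\Big(\frac d{2D}\big(v-\sqrt{v^2-4\ii D\omega}\big)\Big).
\]
The density is holomorphic and $O(|z|^{-3/2})$ on $\operatorname{Re}z>0$, and $\log|\varphi(\omega)|\sim-d\sqrt{\omega/(2D)}$. Thm.\ \ref{diff} thus applies with $\beta=\frac12$ and $\gamma^2=d^2/(2D)$. For these values $\kappa(\gamma)=1/(24\pi\gamma^2)=D/(12\pi d^2)$.
\end{proof}

\section{Discussion and future research}

We have determined the growth of the capacity of the infinite-server queue for two classes of delays. In both, a mixed Poisson input with independently redrawn rates attains this growth, and no scheduling of individual tokens improves on it. The exponential law, which is the worst service law for a single server \cite{AV}, is far from the worst here. At high load, an inverse Gaussian delay with the same mean gives a capacity of order $(\log\lambda)^3$ instead of $\lambda^{1/3}$.

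Two extensions follow from the proofs as they stand. First, suppose that tokens survive independently with a fixed probability $\rho>0$. The upper bounds persist, because a receiver could delete tokens itself. Thm.\ \ref{lower} holds with $\rho\varphi$ in place of $\varphi$. Thms.\ \ref{power} and \ref{diff} are therefore unchanged. In particular, Corollary \ref{brown} covers free diffusion in three dimensions towards an absorbing sphere whose surface is at distance $d$, since the hitting time then has a multiple of the L\'evy density. Second, suppose that the sender controls only the intensity of a Poisson release process, with mean at most $\lambda$; this is the continuous-time version of the channel in \cite{AAG}. The codes of Thm.\ \ref{lower} can be used in this form, and Thm.\ \ref{conv} covers random codewords. The same asymptotics thus hold for this channel.

Several questions remain open. For power type we have not shown that $C(\lambda)/\lambda^{1/(2k+1)}$ converges. For exponential delays we expect the limit to be the capacity of a Gaussian channel that integrates a nonnegative input. For Brownian delays, the lower-order terms may be substantial at realistic token rates, and it would be useful to identify them. Finally, our upper bounds do not cover unbounded densities, densities with singularities away from the origin such as the uniform one, or senders who receive feedback.

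\end{document}
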